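\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\W{\mathbb W}
\def\d{\mathrm d}\def\e{\mathrm e}\def\Lip{\mathrm{Lip}}
\def\<{\langle}\def\>{\rangle}
\newcommand{\scr}[1]{\mathscr #1}

\title{\bf Sharp Long Time Propagation of Chaos in Total Variation
for Mean Field Particle Systems with Heavy Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the optimal uniform in time rate of propagation of chaos in total
variation for mean field systems with a weak Lipschitz interaction and a
drift that is dissipative only at large distances. For $k$ out of $N$
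particles and an initial law with a moment of order $p\in(1,2]$, the rate is
$k^{p/2}N^{1-p}$ for multiplicative Brownian noise. In particular, a second
moment suffices for the rate $k/N$. Additive $\alpha$-stable noise,
$\alpha\in(1,2)$, contributes $k^{\alpha/2}N^{1-\alpha}$, which improves to
$k/N$ for bounded interactions. Under the same assumptions, Huang, Yang and
Yuan obtained $kN^{-(p-1)/p}$, with $p<2$ and $p<\alpha$ respectively. Lower
bounds for a linear model show that the exponents of both $k$ and $N$ are
optimal. The particles may start from a law that is singular with respect to
the product law.
\end{abstract}

\section{Introduction}

For $p\ge1$, write $\scr P_p(\R^m)$ for the probability measures on $\R^m$
with finite $p$-th moment, and $\W_p$ for the $L^p$-Wasserstein distance of
the Euclidean norm $|\cdot|$. On $(\R^d)^N$ we also use the
$L^1$-Wasserstein distance $\widetilde\W_1$ of the cost $\sum_i|x^i-y^i|$.
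Errors will be measured in
$$\|\mu-\nu\|_{var}=\sup_{\|f\|_\infty\le1}|\mu(f)-\nu(f)|.$$
We put $\<x\>=(1+|x|^2)^{1/2}$, $[k]=\{1,\dots,k\}$ and
$x^{[k]}=(x^1,\dots,x^k)$.

Let $B$ be an $n$-dimensional Brownian motion, $Z$ an independent
$d$-dimensional L\'evy process, and $(B^i,Z^i)_{i\ge1}$ independent copies of
$(B,Z)$. We study the particle system
\begin{equation}\label{ps}
\d X^{i}_t=b^{(0)}(X^{i}_t)\d t+\frac1N\sum_{j=1}^Nb^{(1)}(X^{i}_t,X^{j}_t)\d t
+\sigma(X^{i}_t)\d B^i_t+\d Z^i_t,\quad i\in[N],
\end{equation}
and its McKean--Vlasov limit
\begin{equation}\label{mv}
\d X_t=b^{(0)}(X_t)\d t+\mu_t\big(b^{(1)}(X_t,\cdot)\big)\d t
+\sigma(X_t)\d B_t+\d Z_t,\qquad \mu_t=\scr L_{X_t}.
\end{equation}
The initial law $\mu_0^N\in\scr P_1((\R^d)^N)$ of \eqref{ps} is always
exchangeable, $\mu_0\in\scr P_1(\R^d)$, and $\mu_t^{k,N}$ denotes the law of
$X_t^{[k]}$. The initial error is measured by
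$$\W^{(k)}=\inf\E\big|X_0^{[k]}-\bar X^{[k]}\big|,$$
where the infimum runs over the couplings $(X_0,\bar X)$ of $\mu_0^N$ and
$\mu_0^{\otimes N}$ for which the pairs $(X_0^i,\bar X^i)$ are exchangeable.
Any coupling becomes exchangeable after a uniform random relabelling, so
\begin{equation}\label{Wk}
\W^{(k)}\le\min\Big\{\frac kN\widetilde\W_1(\mu_0^N,\mu_0^{\otimes N}),\
\sqrt{\frac kN}\,\W_2(\mu_0^N,\mu_0^{\otimes N})\Big\}.
\end{equation}

We first review what is known for Brownian noise. Synchronous coupling
\cite{Sz} and the global entropy method \cite{JW} lead to errors of order
$\sqrt{k/N}$. Lacker \cite{L} showed through the BBGKY hierarchy that the
relative entropy of $\mu_t^{k,N}$ with respect to $\mu_t^{\otimes k}$ is
$O(k^2/N^2)$, which gives the rate $k/N$ in total variation. This was made
uniform in time in \cite{LL,MRW}, under log-Sobolev inequalities for $\mu_t$.
Non-constant diffusion coefficients were treated in \cite{GGP}, on the torus
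and on bounded time intervals. Recently Arnese and Lacker \cite{AL} covered
smooth non-pairwise interactions, uniformly in time in the displacement
monotone case. For unbounded interactions these results require sub-Gaussian
laws. That requirement can fail as soon as $\sigma$ grows linearly, and it
excludes stable noise.

When $b^{(0)}$ is dissipative only at large distances, coupling methods give
the uniform in time rate $k/\sqrt N$ in $\widetilde\W_1$. See \cite{DEGZ} for
Brownian noise and \cite{LMW} for square integrable L\'evy noise. For stable
noise, Cavallazzi proved weak error bounds on bounded time intervals. The
paper \cite{C2} deals with bounded H\"older drifts and includes the density of
one particle. The paper \cite{C1} deals with a linear system, for which the
exponent $\alpha-1$ appears.

The closest work is that of Huang, Yang and Yuan \cite{HYY}. They take
$b^{(1)}$ Lipschitz with a small constant, $b^{(0)}$ dissipative at large
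distances, and $\mu_0\in\scr P_p(\R^d)$. For multiplicative Brownian noise with
$p\in(1,2)$, and for additive $\alpha$-stable noise with $p\in(1,\alpha)$, they
prove
\begin{equation}\label{old}
\|\mu_t^{k,N}-\mu_t^{\otimes k}\|_{var}\le
C\e^{-\lambda t}\frac kN\widetilde\W_1(\mu_0^N,\mu_0^{\otimes N})
+CkN^{-\frac{p-1}p},\qquad t\ge1.
\end{equation}

In this paper we replace \eqref{old} by the optimal estimate, with no
additional hypothesis. For $p\in(1,2]$, $1\le k\le N$ and $t\ge1$ we prove
\begin{equation}\label{new}
\|\mu_t^{k,N}-\mu_t^{\otimes k}\|_{var}\le
C\e^{-\lambda t}\Big\{\W^{(k)}+\frac{k^{p/2}}{N^{p-1}}\mu_0(|\cdot|^p)\Big\}
+C\frac{k^{\alpha/2}}{N^{\alpha-1}},
\end{equation}
where $\alpha=2$ in the Brownian case. We also give lower bounds matching the
last two terms. For $\alpha$-stable noise and i.i.d.\ initial data in
$\scr P_\alpha$, it follows that $k=o(N^{2-2/\alpha})$ particles are
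asymptotically independent, uniformly in time, and this range cannot be
enlarged. By \eqref{Wk}, the bound \eqref{new} also gives the long time total
variation--$\W_2$ estimate for non-convex drifts and multiplicative noise,
which is listed as open in \cite{HYY}. The entropy estimates asked for there
are not obtained here.

The exponents have a simple explanation. If one particle jumps by $r$, all the
others are displaced by about $r/N$. A sample of $k$ particles detects a common
displacement once it exceeds $k^{-1/2}$. So the critical size is
$L=N/\sqrt k$, and larger jumps occur in the system at a rate of order
$NL^{-\alpha}=k^{\alpha/2}N^{1-\alpha}$.

As in \cite{HYY}, the proof starts from Duhamel's formula for the product of
$k$ decoupled semigroups. In \cite{HYY} the resulting drift error is bounded by
its absolute value, which is at least of order $N^{-1/2}$ in general. We keep
its conditional expectation given the $k$ observed particles, an idea taken
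from \cite{L}. A second use of Duhamel's formula shows that the $L^1$ norms of
these conditional expectations satisfy a closed linear hierarchy. No entropy is
involved, so jumps and heavy tails are allowed. Large jumps are removed
beforehand, as in \cite{C1}, but here at the level $L$ and with a threshold
that increases backwards in time.

Section 2 contains a general estimate for subordinate Brownian noise. It is
applied to multiplicative Brownian noise in Section 3 and to stable noise in
Section 4. The lower bounds are in Section 5, and three auxiliary lemmas are
proved in the Appendix.

\section{A general estimate in total variation}

Let $Z_t=W_{S_t}$, where $W$ is a $d$-dimensional Brownian motion and $S$ is a
subordinator, with $W,S,B$ independent and
$$\E\e^{-uS_t}=\e^{-t\mathfrak b(u)},\qquad
\mathfrak b(u)=\beta u+\int_0^\infty(1-\e^{-uv})\Pi(\d v).$$
Here $\beta\ge0$ and $\Pi$ has no atoms. We write $Z^i=W^i_{S^i}$ accordingly.
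Fix $A\ge1$ and $\theta\in[\frac12,1]$, and set
$$\omega(r)=r\wedge(Ar^\theta),\qquad \Psi(u)=u\wedge u^2 .$$
General Lipschitz interactions correspond to $\theta=1$, that is,
$\omega(r)=r$. The function $\omega$ is concave and increasing, and
\begin{equation}\label{om}
r\wedge1\le\omega(r)\le r,\qquad \omega(cr)\le(c\vee\sqrt c)\,\omega(r).
\end{equation}
We say that $f$ has modulus $\omega$ if $|f(y)-f(y')|\le\omega(|y-y'|)$ for all
$y,y'$. Let $\scr S$ be the class of smooth functions whose derivatives of
every positive order are bounded.

For a $\W_1$-continuous curve $\rho=(\rho_t)$ in $\scr P_1(\R^d)$, the
\emph{decoupled equation} is \eqref{mv} with $\rho_t$ in place of $\mu_t$. Its
transition operators are denoted by $P^\rho_{r,s}$, $r\le s$.

\begin{thm}\label{T1}
Assume the following.
\begin{enumerate}
\item[(i)] $b^{(0)},b^{(1)},\sigma\in\scr S$, and for some $K_0>0$ and
$K>K_b\ge0$,
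\begin{gather*}
(x-x')\cdot\big(b^{(0)}(x)-b^{(0)}(x')\big)\le K_0|x-x'|^2,\\
|b^{(1)}(x,y)-b^{(1)}(x',y')|\le K_0|x-x'|+K_b\,\omega(|y-y'|),\\
\|\sigma(x)-\sigma(x')\|_{HS}\le K_0|x-x'|,\qquad
\|\sigma(x)\|_{HS}\le K_0\<x\>^\theta,\\
x\cdot\big(b^{(0)}(x)+b^{(1)}(x,0)\big)+\tfrac12\|\sigma(x)\|_{HS}^2
\le K_0-K|x|^2 .
\end{gather*}
\item[(ii)] $\int_1^\infty\sqrt v\,\Pi(\d v)<\infty$, and
$\mathfrak b(u)\ge c_0u^{\alpha/2}$ for $u\ge1$, where $c_0>0$ and
$\alpha\in(1,2]$.
\item[(iii)] There are $C_0\ge1$ and $\lambda_0>C_0K_b$ such that, for every
curve $\rho$ and every Lipschitz $f$,
$$\Lip(P^\rho_{r,s}f)\le C_0\e^{-\lambda_0(s-r)}\Lip(f),\qquad r\le s.$$
\end{enumerate}
Then there are $C,\lambda>0$ such that, for $1\le k\le N$ and $t\ge1$,
\begin{equation}\label{main}
\|\mu_t^{k,N}-\mu_t^{\otimes k}\|_{var}
\le C\Big\{\e^{-\lambda t}\W^{(k)}+\frac kN+\scr R_t\Big\},
\end{equation}
where
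$$\scr R_t=N\int_{\R^d}\Psi\Big(\frac{\sqrt k}N\e^{-\lambda t}\omega(|x|)\Big)\mu_0(\d x)
+N\int_0^\infty\Psi\Big(\frac{\sqrt k}N\omega(\sqrt v)\Big)\Pi(\d v).$$
The constants depend only on $d,n,A,\theta,\beta,\Pi$ and the constants named
in (i)--(iii), except that $C$ also depends on an upper bound for
$\mu_0(|\cdot|)$.
\end{thm}

\begin{rem}
(1) Smoothness serves only to justify It\^o's formula. The constants do not
involve the Lipschitz constant of $b^{(0)}$ or any higher derivative, so
smoothness can be removed in the applications.

(2) The hypotheses concern a single particle. Nothing is assumed about the
$N$-particle semigroup, and no functional inequality for $\mu_t$ is needed.

(3) Only a first moment of $\mu_0$ is required. For fixed $k$, dominated
convergence gives $\sup_t\scr R_t\to0$ as $N\to\infty$.
\end{rem}

\begin{proof}
Fix $\lambda_1\in(C_0K_b,\lambda_0)$, say the midpoint, and put
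$$\lambda=\tfrac18\min\{\lambda_1-C_0K_b,\ K-K_b\},\qquad
\phi(u)=C_0\e^{-\lambda_1u}.$$
We may assume that $N\ge3$ and $2C_0\Pi((N,\infty))\le\lambda_0-\lambda_1$,
since for bounded $N$ the estimate is trivial. Fix $k$ and the terminal time
$T\ge1$, and write $\scr R=\scr R_T$ and $b=b^{(1)}$. All times below lie in
$[0,T]$.

\medskip
(1) \emph{Truncation.} Let
$$L=N/\sqrt k\ge\sqrt N,\qquad L_r=L\e^{\lambda(T-r)}.$$
Obtain $\tilde S^i$ from $S^i$ by erasing each jump whose time $r$ and size $v$
satisfy $\omega(\sqrt v)>L_r$. Let $\Pi_r$ be the restriction of $\Pi$ to
$\{\omega(\sqrt v)\le L_r\}$, and let $\Pi_r^c=\Pi-\Pi_r$. Erasing these jumps
subtracts from the generator of the noise the operator
$$\scr J_rf(x)=\int\E\big[f(x+W_v)-f(x)\big]\Pi^c_r(\d v).$$

Take a coupling $(X_0,\bar X)$ as in the definition of $\W^{(k)}$, independent
of the noise, and put $\scr D=\E|X_0^{[k]}-\bar X^{[k]}|$. Define
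$$\bar Y^j=\bar X^j1_{\{\omega(|\bar X^j|)\le L_0\}},\qquad
\Omega_0=\Big\{\bar Y=\bar X,\ \sum_{j=1}^N|X_0^j-\bar X^j|\le L_0\Big\}.$$
Set $Y_0=X_0$ on $\Omega_0$ and $Y_0=\bar Y$ on $\Omega_0^c$. The $\bar Y^j$ are
i.i.d., with a law that we call $\nu_0$, and the pairs $(Y_0^j,\bar Y^j)$ are
exchangeable. Put
$$\Sigma=\frac1N\sum_{j=1}^N|Y_0^j-\bar Y^j|,\qquad
d_m=\E\big|Y_0^{[m]}-\bar Y^{[m]}\big|.$$
Exchangeability gives
\begin{equation}\label{dm}
\sqrt m\,\E\Sigma\le d_m,\qquad d_{k+j}\le(1+j)d_k,\qquad d_k\le\scr D.
\end{equation}

Let $Y=(Y^1,\dots,Y^N)$ solve \eqref{ps} with noises $W^i_{\tilde S^i}$ and
initial value $Y_0$, and let $\hat\mu_r$ be its empirical measure. Let $\nu_r$
be the law of the solution of \eqref{mv} with the truncated noise and initial
law $\nu_0$. Let $Q_{r,s}$ be the transition operators of the decoupled
equation with the curve $\nu$ and the truncated noise. Thus
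$\nu_rQ_{r,s}=\nu_s$. Since $Y_0$ and the jumps of the $\tilde S^i$ are
bounded, $Y$ has finite moments of all orders. The relevant second moments will
be controlled by
$$\Gamma=1+\e^{-2\lambda T}\big\{\nu_0\big(\omega(|\cdot|)^2\big)+N\E\Sigma^2\big\}
+\int\big(\omega(\sqrt v)\wedge L\big)^2\Pi(\d v),\qquad
\Gamma_r=\e^{2\lambda(T-r)}\Gamma .$$
Note that $\Gamma_r\ge1$ and $\int\omega(\sqrt v)^2\Pi_r(\d v)\le\Gamma_r$.

\medskip
(2) \emph{The decoupled semigroup, and moments.} For $f\in\scr S$ we have
$$Q_{r,s}f=P^\nu_{r,s}f-\int_r^sP^\nu_{r,u}\scr J_uQ_{u,s}f\,\d u,\qquad
\Lip(\scr J_uf)\le2\Pi((N,\infty))\Lip(f).$$
So (iii) and Gronwall's lemma give
\begin{equation}\label{lip}
\Lip(Q_{r,s}f)\le\phi(s-r)\Lip(f).
\end{equation}
By Kantorovich duality, Jensen's inequality and \eqref{om}, every $f$ with
modulus $\omega$ therefore satisfies
\begin{equation}\label{mod}
|Q_{r,s}f(y)-Q_{r,s}f(y')|\le\omega\big(\phi(s-r)|y-y'|\big)
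\le C\phi(s-r)^{1/2}\omega(|y-y'|).
\end{equation}
Lemma \ref{LA1} deduces from \eqref{lip} the dimension free bound
\begin{equation}\label{grad}
|\nabla Q_{r,s}^{\otimes m}F|\le\Phi(s-r)\big(Q_{r,s}^{\otimes m}F^2\big)^{1/2},
\qquad \Phi(u)=C(1\wedge u)^{-1/\alpha}\e^{-\lambda_1u/3},
\end{equation}
for all $m\ge1$ and $F\in C_b^1((\R^d)^m)$. The gradient is measured in the
Euclidean norm of $(\R^d)^m$. Note that $\Phi(u)\e^{2\lambda u}$ is integrable
on $(0,\infty)$.

Next let $V(x)=\<x\>^q$ with $q\in[1,2]$. Then
$\nabla^2V\le q\<x\>^{q-2}I$ and
$$|V(x+z)-V(x)-\nabla V(x)\cdot z|\le C(|z|^2\wedge|z|^q).$$
Also $\E[\<Y^1_r\>^{q-1}|Y^j_r|]\le\E V(Y^1_r)$ by H\"older's inequality and
exchangeability. Hence It\^o's formula and (i) yield
\begin{equation}\label{lya}
\frac{\d}{\d r}\E V(Y^1_r)\le-q(K-K_b)\E V(Y_r^1)+C+C\int(v\wedge v^{q/2})\Pi_r(\d v).
\end{equation}
The same inequality holds for $\nu_r(V)$. We use it with $q=1$ for $\nu_r$ and
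with $q=2\theta$ for $Y^1$. Since $\E|Y_0^1-\bar Y^1|^2\le N\E\Sigma^2$, we have
$\E\<Y_0^1\>^{2\theta}\le C\Gamma_0$. We conclude that
\begin{equation}\label{mom}
\nu_r(|\cdot|)\le C,\qquad \E\<Y_r^1\>^{2\theta}\le C\Gamma_r .
\end{equation}

\medskip
(3) \emph{Fluctuations.} For $r\le s$ and $J\subset[N]$, define
$$h_{r,s}(x,y)=Q_{r,s}[b(x,\cdot)](y)-\nu_s(b(x,\cdot)),\qquad
D^J_{r,s}(x)=\frac1N\sum_{j\in J}h_{r,s}(x,Y_r^j),\qquad \Delta_r=D^{[N]}_{r,r}.$$
The drift of $Y^i$ is the decoupled drift plus $\Delta_r(Y^i_r)$. The aim of
this step is the bound
\begin{equation}\label{fl}
\E\Big[\big(Q_{r,s}|D^J_{r,s}|^2\big)(Y_r^i)\Big]\le\frac{C|J|\,\Gamma_s}{N^2},
\qquad i\in[N],\ J\subset[N].
\end{equation}
Since $\nu_r(h_{r,s}(x,\cdot))=0$, \eqref{mod} and \eqref{mom} give
\begin{equation}\label{hb}
|h_{r,s}(x,y)|\le C\phi(s-r)^{1/2}\big(1+\omega(|y|)\big),\qquad
\E\sup_x|h_{r,s}(x,Y^j_r)|^2\le C\Gamma_s .
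\end{equation}

Write $\hat\mu_{r,s}=\hat\mu_rQ_{r,s}$, and let $\bar\mu$ be the empirical
measure of $\bar Y$. For $f\in\scr S$, It\^o's formula gives
\begin{equation}\label{dec}
(\hat\mu_{r,s}-\nu_s)(f)=\xi_{r,s}(f)+(\hat\mu_0-\bar\mu)(Q_{0,s}f)
+\int_0^r\hat\mu_u(\Delta_u\cdot\nabla Q_{u,s}f)\,\d u,
\end{equation}
where
\begin{align*}
\xi_{r,s}(f)={}&(\bar\mu-\nu_0)(Q_{0,s}f)
+\frac1N\sum_j\int_0^r\nabla Q_{u,s}f(Y^j_u)\cdot
\big(\sigma(Y_u^j)\d B^j_u+\sqrt\beta\,\d w^j_u\big)\\
&+\frac1N\sum_j\int_0^r\!\!\int\big\{Q_{u,s}f(Y^j_{u-}+z)-Q_{u,s}f(Y^j_{u-})\big\}
\tilde N^j(\d u,\d z).
\end{align*}
Here $\sqrt\beta w^j$ is the Brownian part of $W^j_{\tilde S^j}$, and
$\tilde N^j$ is its compensated jump measure, with intensity
$\int\P(W_v\in\d z)\Pi_u(\d v)\,\d u$. By \eqref{lip}, the last two terms of
\eqref{dec} are together at most $\Lip(f)I_s$ in absolute value, where
$$I_s=\phi(s)\Sigma+\int_0^s\phi(s-u)\|\Delta_u\|_{L^2(\hat\mu_u)}\d u .$$

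Let $\ell$ be $1$ plus the convolution of $\omega(|\cdot|)$ with a mollifier
supported in the unit ball. Then $\ell\in\scr S$ has modulus $\omega$, and
$$\omega(|x|)\le\ell(x)\le2+|x|,\qquad \<x\>^{1/2}\le2\ell(x).$$
Formula \eqref{dec} provides a version of $\xi_{r,s}(b(x,\cdot))$ that is
continuous in $x$. We claim that
\begin{equation}\label{Xi}
\Xi_{r,s}:=|\xi_{r,s}(\ell)|+\sup_x\<x\>^{-1/4}|\xi_{r,s}(b(x,\cdot))|
\quad\text{satisfies}\quad\E\Xi_{r,s}^2\le\frac{C\Gamma_s}N .
\end{equation}
To see this, put $g(x)=h_{u,s}(x,y)-h_{u,s}(x,y')$. By \eqref{mod},
$$|g(x)|\le C\phi(s-u)^{1/2}\omega(|y-y'|).$$
The function $b(x,\cdot)-b(x',\cdot)$ is bounded by $K_0|x-x'|$, so
\eqref{grad} and \eqref{om} give
$$|g(x)-g(x')|\le C|x-x'|\big(1+\Phi(s-u)\big)\omega(|y-y'|).$$
Take the geometric mean of these two bounds with weights $\frac34$ and
$\frac14$. In the H\"older norm $\|\cdot\|_{\scr H}$ of Lemma \ref{LA2}, we get
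$$\|h_{u,s}(\cdot,y)-h_{u,s}(\cdot,y')\|_{\scr H}\le\chi(s-u)\,\omega(|y-y'|),
\qquad\chi(u)=C(1\wedge u)^{-1/4}\e^{-3\lambda_1u/8}.$$
In particular $\|\nabla_yh_{u,s}(\cdot,y)e\|_{\scr H}\le\chi(s-u)|e|$ for
$e\in\R^d$. For the initial term, $h_{0,s}$ is $2K_0$-Lipschitz in $x$, so
\eqref{hb} gives
$$\|h_{0,s}(\cdot,y)\|_{\scr H}\le C\big(1+\phi(s)^{1/2}\omega(|y|)\big).$$
By \eqref{mod}, the same bounds hold when $b(x,\cdot)$ is replaced by $\ell$.
Moreover $\E\omega(|W_v|)^2\le C\omega(\sqrt v)^2$, and
$\E\|\sigma(Y^j_u)\|_{HS}^2\le C\Gamma_u$ by \eqref{mom}. Lemma \ref{LA2} now
yields
$$\E\Xi_{r,s}^2\le\frac CN\Big\{1+\phi(s)\nu_0\big(\omega(|\cdot|)^2\big)
+\int_0^s\chi(s-u)^2\Gamma_u\,\d u\Big\}\le\frac{C\Gamma_s}N,$$
which is \eqref{Xi}.

Choose $\varepsilon>0$ such that $(1+2\varepsilon)C_0K_b<\lambda_1-\lambda$, and
a constant $M$ with $\nu_s(\ell)\le M$ for all $s$. Put
$\zeta=(\hat\mu_{r,s}-\nu_s)(\ell)$, so that $|\zeta|\le\Xi_{r,s}+I_s$. Recall
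that $D^{[N]}_{r,s}(x)=(\hat\mu_{r,s}-\nu_s)(b(x,\cdot))$. If
$\zeta\le M/\varepsilon$, we use
$$|D^{[N]}_{r,s}(x)|\le\<x\>^{1/4}\Xi_{r,s}+K_bI_s,\qquad
\hat\mu_{r,s}(\<\cdot\>^{1/2})\le2M(1+1/\varepsilon).$$
If $\zeta>M/\varepsilon$, we use $|b(x,y)-b(x,0)|\le K_b\ell(y)$ instead, which
gives
$$|D^{[N]}_{r,s}(x)|\le K_b(\zeta+2M)\le(1+2\varepsilon)K_b\zeta .$$
In both cases
\begin{equation}\label{path}
\|D^{[N]}_{r,s}\|_{L^2(\hat\mu_{r,s})}\le C\Xi_{r,s}+(1+2\varepsilon)K_bI_s .
\end{equation}
The number
$$n_*=\sup_{s\le T}\Big(\frac N{\Gamma_s}\E\|\Delta_s\|^2_{L^2(\hat\mu_s)}\Big)^{1/2}$$
is finite, and Minkowski's inequality gives
$$(\E I_s^2)^{1/2}\le\Big(C_0+\frac{C_0n_*}{\lambda_1-\lambda}\Big)
\Big(\frac{\Gamma_s}N\Big)^{1/2}.$$
Taking $r=s$ in \eqref{path}, we obtain
$n_*\le C+\frac{(1+2\varepsilon)C_0K_b}{\lambda_1-\lambda}n_*$. Hence
$n_*\le C$ and $\E I_s^2\le C\Gamma_s/N$. Now \eqref{path}, \eqref{Xi} and
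exchangeability prove \eqref{fl} for $J=[N]$.

For general $J$ we may take $i=1$. Given $Y_r$, let $\Upsilon$ have law
$Q_{r,s}(Y^1_r,\cdot)$, and put $U_j=h_{r,s}(\Upsilon,Y^j_r)$. The variables
$U_2,\dots,U_N$ are exchangeable, and $\E|U_j|^2\le C\Gamma_s$ for every $j$ by
\eqref{hb}. The case $J=[N]$ therefore gives
$$(N-1)(N-2)\,\E[U_2\cdot U_3]\le\E\Big|\sum_{j\ge2}U_j\Big|^2\le CN\Gamma_s .$$
So $\E[U_2\cdot U_3]\le C\Gamma_s/N$. Expanding the square, and treating $U_1$
separately, we get $\E|\sum_{j\in J}U_j|^2\le C|J|\Gamma_s$. This is
\eqref{fl}.

\medskip
(4) \emph{The hierarchy.} Let $F$ be a smooth function on $(\R^d)^m$ whose
derivatives have polynomial growth. It\^o's formula and the backward Kolmogorov
equation give
\begin{equation}\label{duh}
\E F(Y_s^{[m]})=\E Q^{\otimes m}_{0,s}F(Y_0^{[m]})
+\int_0^s\E\sum_{i=1}^m\Delta_r(Y_r^i)\cdot\nabla_iQ^{\otimes m}_{r,s}F(Y_r^{[m]})\,\d r .
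\end{equation}
Put $a_{N+1}=0$ and, for $m\le N$,
$$a_m(s)=\E\Big|\E\big[(\Delta_s(Y^i_s))_{i\le m}\,\big|\,Y_s^{[m]}\big]\Big|
=\sup_G\E\sum_{i=1}^mG_i(Y_s^{[m]})\cdot\Delta_s(Y^i_s).$$
The supremum is over smooth compactly supported maps
$G:(\R^d)^m\to(\R^d)^m$ with $|G|\le1$. We shall prove that, for $s>0$,
\begin{equation}\label{hier}
a_m(s)\le g_m(s)+K_b\int_0^s\phi(s-r)a_{m+1}(r)\,\d r,\qquad
g_m(s)=C\Big\{\frac{m\Gamma_s}N+\Phi(s)d_m\Big\}.
\end{equation}

Fix $s$ and $G$, and introduce the random functions
$$F^J_r(x)=\sum_{i=1}^mG_i(x)\cdot D^J_{r,s}(x^i),\qquad x\in(\R^d)^m .$$
We have to bound $\E F_s^{[N]}(Y_s^{[m]})$. Since
$|F^J_r(x)|^2\le\sum_i|D^J_{r,s}(x^i)|^2$, \eqref{fl} implies
\begin{equation}\label{F2}
\E\Big[\big(Q_{r,s}^{\otimes m}|F^J_r|^2\big)(Y_r^{[m]})\Big]
\le\frac{Cm|J|\,\Gamma_s}{N^2}.
\end{equation}
In particular, $\E|F_s^{[m]}(Y_s^{[m]})|\le Cm\Gamma_s/N$, because
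$\Gamma_s\ge1$. This settles the case $m=N$. For $m<N$ it remains to treat
$J=[N]\setminus[m]$. Let
$$H(x,y)=\sum_{i=1}^mG_i(x)\cdot h_{s,s}(x^i,y),\qquad
H_r=Q_{r,s}^{\otimes(m+1)}H .$$
The function $H$ is $\sqrt mK_b$-Lipschitz in $y$. By \eqref{lip} and the
definition of $h_{r,s}$,
$$|\nabla_yH_r|\le\sqrt mK_b\,\phi(s-r),\qquad
\frac1N\sum_{j\in J}H_r(x,Y^j_r)=Q_{r,s}^{\otimes m}F^J_r(x).$$
Apply \eqref{duh} to $H$ and the $m+1$ particles $(Y^{[m]},Y^j)$, and sum over
$j\in J$. This gives
$$\E F^J_s(Y_s^{[m]})=T_0+\int_0^s\{T_1(r)+T_2(r)\}\,\d r,$$
where
\begin{align*}
T_0&=\E Q_{0,s}^{\otimes m}F^J_0(Y_0^{[m]}),\\
T_1(r)&=\E\sum_{i=1}^m\Delta_r(Y^i_r)\cdot\nabla_iQ^{\otimes m}_{r,s}F_r^J(Y_r^{[m]}),\\
T_2(r)&=\frac{N-m}N\,\E\big[\Delta_r(Y_r^{m+1})\cdot\nabla_yH_r(Y_r^{[m+1]})\big].
\end{align*}

The term $T_1$ is a product of two fluctuations. By the Cauchy--Schwarz
inequality, \eqref{grad}, \eqref{fl} and \eqref{F2},
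$$|T_1(r)|\le C\Phi(s-r)\Big(\frac{m\Gamma_r}N\Big)^{1/2}
\Big(\frac{m\Gamma_s}N\Big)^{1/2}
=C\Phi(s-r)\e^{\lambda(s-r)}\frac{m\Gamma_s}N .$$
So its integral over $[0,s]$ is at most $Cm\Gamma_s/N$.

The term $T_2$ belongs to the next level. By exchangeability and the
Cauchy--Schwarz inequality,
$$\E\big|\E[\Delta_r(Y_r^{m+1})\,|\,Y_r^{[m+1]}]\big|\le\frac{a_{m+1}(r)}{\sqrt{m+1}}.$$
Hence $|T_2(r)|\le K_b\phi(s-r)a_{m+1}(r)$.

For $T_0$, let $\bar F$ be $F_0^J$ with $\bar Y^j$ in place of $Y^j_0$, and
abbreviate $Q=Q^{\otimes m}_{0,s}$. By \eqref{lip},
$|F_0^J-\bar F|\le\sqrt mK_b\phi(s)\Sigma$. The variables $\bar Y^j$, $j\in J$,
are independent of each other and of $\bar Y^{[m]}$, and $h_{0,s}(x,\cdot)$ is
centred under $\nu_0$. Using also \eqref{hb}, \eqref{F2} and
$\phi(s)^2\E\Sigma^2\le C\Gamma_s/N$, we get
$$\E Q\bar F(\bar Y^{[m]})=0,\qquad
\E Q\bar F^2(\bar Y^{[m]})+\E Q\bar F^2(Y_0^{[m]})\le\frac{Cm\Gamma_s}N .$$
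Now $|\bar F-\tanh\bar F|\le\bar F^2$, while $Q(\tanh\bar F)$ is
$\Phi(s)$-Lipschitz by \eqref{grad}. Therefore
$$|T_0|\le\sqrt mK_b\phi(s)\E\Sigma+\Phi(s)d_m+\frac{Cm\Gamma_s}N .$$
In view of \eqref{dm} and $\phi\le C\Phi$, this completes the proof of
\eqref{hier}.

By \eqref{dm}, $g_{k+j}\le(1+j)g_k$. Write $*$ for convolution on
$[0,\infty)$. Iterating \eqref{hier} from $m=k$ gives
$a_k\le g_k+\scr K*g_k$, where
$$\scr K(u)=\sum_{j\ge1}(1+j)(K_b\phi)^{*j}(u)
=C_0K_b(2+C_0K_bu)\e^{-(\lambda_1-C_0K_b)u}\le C\e^{-4\lambda u}.$$
Thus $a_k(s)\le Ck\Gamma_s/N+C\{\Phi(s)+\e^{-2\lambda s}\}\scr D$. Finally apply
\eqref{duh} with $m=k$, $s=T$ and $F\in C_c^\infty$, $\|F\|_\infty\le1$. We have
$\nu_T^{\otimes k}(F)=\E Q^{\otimes k}_{0,T}F(\bar Y^{[k]})$. For $T\ge1$, also
$\Phi(T)+\Phi*\Phi(T)\le C\e^{-\lambda T}$. So \eqref{grad} gives
\begin{equation}\label{L2}
\big\|\scr L_{Y_T^{[k]}}-\nu_T^{\otimes k}\big\|_{var}
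\le\Phi(T)d_k+\int_0^T\Phi(T-s)a_k(s)\,\d s
\le C\e^{-\lambda T}\scr D+\frac{Ck\Gamma}N .
\end{equation}

\medskip
(5) \emph{Removing the truncation.} We have $k/N=N/L^2$,
$N/L_0=\sqrt k\e^{-\lambda T}$ and $N\Sigma\le L_0$. With \eqref{dm}, this gives
\begin{equation}\label{Gam}
\frac{k\Gamma}N\le\frac kN+\scr R+\frac N{L_0}\E\Sigma
\le\frac kN+\scr R+\e^{-\lambda T}\scr D .
\end{equation}
Since $\E|X_0^1-\bar X^1|\le\scr D/\sqrt k$, Markov's inequality gives
$\P(\Omega_0^c)\le\scr R+\e^{-\lambda T}\scr D$. The expected number of jumps
erased from one subordinator is
\begin{equation}\label{er}
\int_0^T\Pi^c_r(\R_+)\,\d r
\le\frac1\lambda\int\log^+\frac{\omega(\sqrt v)}L\,\Pi(\d v)
\le\frac{\scr R}{\lambda N}.
\end{equation}
On $\Omega_0$, if no jump of any particle is erased, $Y$ coincides on $[0,T]$
with the solution of \eqref{ps}. Hence
\begin{equation}\label{XY}
\big\|\mu_T^{k,N}-\scr L_{Y_T^{[k]}}\big\|_{var}\le C\scr R+2\e^{-\lambda T}\scr D .
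\end{equation}

It remains to compare $\mu_T$ with $\nu_T$. Let $e_s$ be the supremum of
$|(\mu_s-\nu_s)(f)|$ over all $f\in\scr S$ with modulus $\omega$. The generator
of \eqref{mv} differs from that of $Q$ by $\scr J_r$ and by a drift of size at
most $K_be_r$. By the definition of $\scr R$,
$$e_0\le\frac{L_0\scr R}N=\frac{\e^{\lambda T}\scr R}{\sqrt k},\qquad
\int\omega(\sqrt v)\Pi_r^c(\d v)\le\frac{L\scr R}N=\frac{\scr R}{\sqrt k}.$$
Apply It\^o's formula to $Q_{r,s}f(X_r)$, with $X$ solving \eqref{mv}. By
\eqref{lip} and \eqref{mod},
$$e_s\le C\phi(s)^{1/2}e_0+\int_0^s\Big\{K_b\phi(s-r)e_r
+C\phi(s-r)^{1/2}\frac{\scr R}{\sqrt k}\Big\}\d r .$$
Since $C_0K_b<\lambda_1-\lambda$, taking the supremum of
$\e^{-\lambda(T-s)}e_s$ shows that
$e_s\le C\e^{\lambda(T-s)}\scr R/\sqrt k$. Now apply It\^o's formula to
$Q^{\otimes k}_{r,T}F$ along $k$ independent copies of $X$. By \eqref{grad} and
\eqref{er},
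$$\|\mu_T^{\otimes k}-\nu_T^{\otimes k}\|_{var}\le k\|\mu_0-\nu_0\|_{var}
+\int_0^T\big\{\sqrt kK_be_r\Phi(T-r)+2k\Pi^c_r(\R_+)\big\}\d r\le C\scr R .$$
Combine this with \eqref{L2}, \eqref{Gam} and \eqref{XY}, and take the infimum
of $\scr D$ over all couplings. This proves \eqref{main}.
\end{proof}

\section{Application to multiplicative Brownian noise}

In this section $Z=\sqrt\beta W$ with $\beta>0$. We work under the assumption
of \cite[Section 3]{HYY}.

\begin{enumerate}
\item[{\bf(A)}] $b^{(0)}$ is continuous, and there are $R>0$,
$K_1,K_b,K_\sigma\ge0$ and $K_2>K_\sigma$ such that
\begin{gather}
(x-x')\cdot\big(b^{(0)}(x)-b^{(0)}(x')\big)\le\kappa(|x-x'|)|x-x'|^2,\label{b0}\\
|b^{(1)}(x,y)-b^{(1)}(x',y')|\le K_b(|x-x'|+|y-y'|),\label{b1}
\end{gather}
and $\frac12\|\sigma(x)-\sigma(x')\|^2_{HS}\le K_\sigma|x-x'|^2$. Here
$$\kappa(r)=K_1-(K_1+K_2)\min\{1,(r/R-1)^+\}.$$
\end{enumerate}
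These monotonicity conditions make \eqref{ps} and \eqref{mv} well posed. Put
$$\Lambda=\frac{K_2-K_\sigma}{2\beta}\int_0^\infty
s\exp\Big\{\frac1{2\beta}\int_0^s(\kappa(v)+K_\sigma)v\,\d v\Big\}\d s .$$
Since $\kappa\ge-K_2$, we have $\Lambda\ge1$.

\begin{thm}\label{T2}
Assume {\bf(A)} and
\begin{equation}\label{sA}
K_b<\frac{K_2-K_\sigma}{\Lambda(1+\Lambda)}.
\end{equation}
Then there are $C,\lambda>0$, with $C$ depending on the initial laws only
through a bound on $\mu_0(|\cdot|)$, such that for $p\in(1,2]$,
$1\le k\le N$ and $t\ge1$,
$$\|\mu_t^{k,N}-\mu_t^{\otimes k}\|_{var}\le
C\e^{-\lambda t}\Big\{\W^{(k)}+\frac{k^{p/2}}{N^{p-1}}\mu_0(|\cdot|^p)\Big\}
+\frac{Ck}N .$$
If $b^{(1)}$ and $\sigma$ are bounded, the term containing $p$ can be omitted.
\end{thm}

\begin{rem}
(1) The smallness condition of \cite[Theorem 3.2]{HYY} reads
$K_b<(K_2-K_\sigma)/(2\Lambda^2)$, and so it implies \eqref{sA}. The rate
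$kN^{-(p-1)/p}$ obtained there is replaced by $(\sqrt kN^{-(p-1)/p})^p$. After a
time of order $\log N$, only the term $k/N$ remains, for every $p>1$.

(2) For $p=2$, the theorem and \eqref{Wk} give
$$\|\mu_t^{k,N}-\mu_t^{\otimes k}\|_{var}\le
C\e^{-\lambda t}\sqrt{\frac kN}\,\W_2(\mu_0^N,\mu_0^{\otimes N})
+C\big(1+\mu_0(|\cdot|^2)\big)\frac kN .$$
The rate $k/N$ is that of \cite{LL,MRW,AL}. Those papers control the relative
entropy, which is stronger. Here, on the other hand, $\mu_0$ needs only a second
moment, and $\sigma$ may be non-constant and unbounded.
\end{rem}

\begin{proof}
Condition \eqref{sA} is strict, and $\Lambda$ is continuous in $(K_2,R)$. Total
variation is lower semicontinuous under weak convergence. By Lemma \ref{LA3},
we may therefore assume that the coefficients belong to $\scr S$. We check the
conditions of Theorem \ref{T1}, with $\theta=1$.

(1) By {\bf(A)},
$$x\cdot\big(b^{(0)}(x)+b^{(1)}(x,0)\big)+\tfrac12\|\sigma(x)\|^2_{HS}
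\le C\<x\>-(K_2-K_\sigma-K_b)|x|^2 .$$
Since \eqref{sA} implies $2K_b<K_2-K_\sigma$, condition (i) holds. Condition
(ii) holds with $S_t=\beta t$, $\Pi=0$ and $\alpha=2$.

(2) For (iii) we use reflection coupling \cite{E}, with the concave function of
\cite{HYY}. Let $\tilde\kappa=\kappa+K_\sigma$, and define $f$ by $f(0)=0$ and
$$f'(r)=\int_r^\infty s\exp\Big\{\frac1{2\beta}\int_r^s\tilde\kappa(v)v\,\d v\Big\}\d s
=\int_0^\infty\exp\Big\{\frac1{2\beta}\int_0^u\tilde\kappa\big(\sqrt{r^2+2w}\big)\d w\Big\}\d u .$$
Put $c=2\beta/(K_2-K_\sigma)$. As $\tilde\kappa$ is non-increasing, the second
expression shows that $f'$ decreases from $\Lambda c$ to $c$. So $f$ is concave
and $cr\le f(r)\le\Lambda cr$. The first expression gives
$$2\beta f''(r)+\tilde\kappa(r)rf'(r)=-2\beta r\le-\frac{K_2-K_\sigma}\Lambda f(r).$$

Couple two solutions of the decoupled equation by reflecting $W$ and using the
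same $B$, until they meet. Before they meet, their distance $r_t$ satisfies
$$\d r_t\le(\tilde\kappa(r_t)+K_b)r_t\,\d t+\d M_t,$$
where $M$ is a continuous local martingale whose quadratic variation grows at
rate at least $4\beta$. By concavity, $f''\le0$ and $rf'(r)\le f(r)$. It\^o's
formula then shows that $\E f(r_t)$ decays at the exponential rate
$\lambda_0=(K_2-K_\sigma)/\Lambda-K_b$. This is the contraction in (iii), with
$C_0=\Lambda$, and the inequality $\lambda_0>C_0K_b$ is exactly \eqref{sA}.

(3) The first assertion now follows from \eqref{main} and $\Psi(u)\le u^p$. If
$b^{(1)}$ and $\sigma$ are bounded, then (i) holds with $\theta=\frac12$ and a
large $A$. In that case $\Psi(u)\le u^2$ gives
$\scr R_t\le A^2\mu_0(|\cdot|)k/N$.
\end{proof}

\section{Application to $\alpha$-stable noise}

We now take $\sigma=0$ and adopt the assumption of \cite[Section 4]{HYY}.

\begin{enumerate}
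\item[{\bf(B)}] $Z$ has generator $-(-\Delta)^{\alpha/2}$ with
$\alpha\in(1,2)$. The drift $b^{(0)}$ is continuous, and \eqref{b0} and
\eqref{b1} hold with
$$\kappa(r)=K_11_{\{r\le R\}}-K_21_{\{r>R\}},$$
where $R,K_2>0$ and $K_1,K_b\ge0$.
\end{enumerate}
Let $\nu^\alpha$ be the L\'evy measure of $Z$. By scaling, there is
$\tilde c>0$ such that
$$J(a):=\inf_{|x|\le a}\big(\nu^\alpha\wedge(\delta_x*\nu^\alpha)\big)(\R^d)
\ge\tilde c\,a^{-\alpha},\qquad a>0 .$$
Fix $r_0>0$ and $\eta\in(0,1)$. The constant $c_1$ of \cite[Theorem 4.1]{HYY}
is then
$$c_1=\exp\Big\{-\frac{16(K_1+K_2)R^2}{(1-\eta)\tilde c\,(r_0\wedge2R)^{2-\alpha}}\Big\}.$$
In this section we put $\Lambda=(1+c_1)/(2c_1)\ge1$.

\begin{thm}\label{T3}
Assume {\bf(B)} and
\begin{equation}\label{sB}
K_b<\frac{K_2}{\Lambda(1+\Lambda)}.
\end{equation}
Then there are $C,\lambda>0$, with $C$ depending on the initial laws only
through a bound on $\mu_0(|\cdot|)$, such that for $p\in(1,2]$,
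$1\le k\le N$ and $t\ge1$,
\begin{equation}\label{st}
\|\mu_t^{k,N}-\mu_t^{\otimes k}\|_{var}\le
C\e^{-\lambda t}\Big\{\W^{(k)}+\frac{k^{p/2}}{N^{p-1}}\mu_0(|\cdot|^p)\Big\}
+\frac{Ck^{\alpha/2}}{N^{\alpha-1}} .
\end{equation}
Suppose in addition that
$|b^{(1)}(x,y)-b^{(1)}(x,y')|\le AK_b|y-y'|^\theta$ for some $A\ge1$ and
$\theta\in[\frac12,1)$, and let $q=\alpha/\theta$. Then the last term of
\eqref{st} can be replaced by
$$\frac{Ck^{q/2}}{N^{q-1}}\ \text{ if }q<2,\qquad
\frac{Ck\log(1+N)}N\ \text{ if }q=2,\qquad\frac{Ck}N\ \text{ if }q>2 .$$
If $b^{(1)}$ is bounded, then for every $\mu_0\in\scr P_1(\R^d)$,
$$\|\mu_t^{k,N}-\mu_t^{\otimes k}\|_{var}\le C\e^{-\lambda t}\W^{(k)}+\frac{Ck}N .$$
\end{thm}

\begin{rem}
In \cite[Theorem 4.1]{HYY} it is assumed that $K_b<K_2/(2\Lambda^2)$, which
implies \eqref{sB}. That theorem gives asymptotic independence of $k$ particles
when $k=o(N^{1-1/p})$ for some $p<\alpha$. Theorem \ref{T3} doubles the
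exponent and includes the endpoint $p=\alpha$, with no logarithmic loss.
\end{rem}

\begin{proof}
As in Section 3, Lemma \ref{LA3} reduces the proof to coefficients in $\scr S$.

(1) Condition (i) of Theorem \ref{T1} holds because \eqref{sB} implies
$2K_b<K_2$. We can write $Z=W_S$ with $\mathfrak b(u)=(2u)^{\alpha/2}$. Then
$\beta=0$ and $\Pi(\d v)=c_\alpha v^{-1-\alpha/2}\d v$, so (ii) holds.

(2) For (iii) we use the following fact from
\cite[proof of Theorem 4.1, step (4)]{HYY}. There is an increasing concave
$C^1$ function $\psi$ such that $2c_1r\le\psi(r)\le(1+c_1)r$ and, with
$a=r\wedge r_0$,
$$\kappa(r)r\psi'(r)+\tfrac12J(a)\{\psi(r+a)+\psi(r-a)-2\psi(r)\}
\le-\frac{K_2}\Lambda\psi(r),\qquad r>0 .$$
Couple two solutions of the decoupled equation by the refined basic coupling of
Luo and Wang \cite{LW}; see also \cite{LMW}. Under this coupling, their
distance jumps from $r$ to each of $r\pm a$ at a common rate, which is at least
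$J(a)/2$. Between these jumps it increases at speed at most
$(\kappa(r)+K_b)r$. Since $r\psi'(r)\le\psi(r)$, the expectation of $\psi$ of
the distance decays at the rate $\lambda_0=K_2/\Lambda-K_b$. So (iii) holds
with $C_0=\Lambda$, because $\lambda_0>C_0K_b$ is \eqref{sB}.

(3) It remains to evaluate $\scr R_t$. Its first term is treated as in Section
3. With $L=N/\sqrt k$, its second term is a constant multiple of
$$N\int_0^\infty\Psi\big(\omega(r)/L\big)r^{-1-\alpha}\d r .$$
Let $q=\alpha/\theta$, where $\theta=1$ in the case of \eqref{st}. If $q<2$, use
$\omega(r)\le Ar^\theta$ and substitute $u=Ar^\theta/L$. This gives the bound
$$CNL^{-q}\int_0^\infty\Psi(u)u^{-1-q}\d u=Ck^{q/2}N^{1-q},$$
which also dominates $k/N$. If $q>2$, then $\Psi(u)\le u^2$ gives the bound
$CNL^{-2}=Ck/N$. If $q=2$, split the integral at $r=1$ and $r=L^{1/\theta}$ to
get $CNL^{-2}(1+\log L)$. Finally, a bounded $b^{(1)}$ allows
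$\theta=\frac12$, and then $q=2\alpha>2$.
\end{proof}

\section{Optimality of the rates}

Consider the linear model
\begin{equation}\label{lin}
d=1,\qquad b^{(0)}(x)=-x,\qquad b^{(1)}(x,y)=K_by,\qquad\sigma=0,\qquad
\mu_0^N=\mu_0^{\otimes N},
\end{equation}
with $K_b\in(0,1)$. It satisfies (i) and (iii) of Theorem \ref{T1}, with
$\theta=C_0=\lambda_0=K=1$. For small $K_b$ it also satisfies the hypotheses of
Theorems \ref{T2} and \ref{T3}, and those of \cite{HYY}.

\begin{thm}\label{T4}
For the model \eqref{lin}, the following bounds hold for all $k\in[N]$, with
constants $c,c_t>0$ that do not depend on $k$ or $N$.
\begin{enumerate}
\item[(a)] If $Z$ is a standard Brownian motion and $\mu_0=\delta_0$, then
$$\inf_{t\ge1}\|\mu_t^{k,N}-\mu_t^{\otimes k}\|_{var}\ge\frac{ck}N .$$
\item[(b)] If $Z$ is symmetric $\alpha$-stable with $\alpha\in(1,2)$, and
$\mu_0=\delta_0$, then for all large $N$,
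$$\inf_{t\ge1}\|\mu_t^{k,N}-\mu_t^{\otimes k}\|_{var}
\ge c\Big(1\wedge\frac{k^{\alpha/2}}{N^{\alpha-1}}\Big).$$
\item[(c)] If $Z$ is a standard Brownian motion and $\mu_0$ is symmetric
$p$-stable with $p\in(1,2)$, then for each $t\ge1$ and all large $N$,
$$\|\mu_t^{k,N}-\mu_t^{\otimes k}\|_{var}\ge c_t\Big(1\wedge\frac{k^{p/2}}{N^{p-1}}\Big).$$
\end{enumerate}
\end{thm}

\begin{rem}
(1) In all three cases, Theorem \ref{T1} gives an upper bound of the same
order. For (c), note that $\mu_0(|x|>r)\le Cr^{-p}$ implies
$\mu_0(\Psi(|\cdot|/L))\le CL^{-p}$. A stable law of index slightly larger than
$p$ lies in $\scr P_p$, so the exponents in Theorem \ref{T2} cannot be improved
for any $p$. We do not prove lower bounds for the sublinear interactions in the
second part of Theorem \ref{T3}.

(2) Case (a) is essentially the Gaussian example of \cite{L}. Its proof also
shows that uniform in time propagation of chaos fails when $K_b=1$. So the
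strict inequalities in (i) and (iii) of Theorem \ref{T1} cannot both be
relaxed.
\end{rem}

\begin{proof}
Put $g(u)=\e^{-(1-K_b)u}-\e^{-u}$. Solving the linear system gives
$X_t^i=U^i+\frac1N\sum_{j=1}^N\zeta^j$, where
$$U^i=\e^{-t}X_0^i+\int_0^t\e^{-(t-s)}\d Z^i_s,\qquad
\zeta^j=g(t)X_0^j+\int_0^tg(t-s)\d Z^j_s .$$
The pairs $(U^i,\zeta^i)$ are i.i.d. By symmetry $\mu_t$ has mean zero, so it is
the law of $U^1$.

(1) In case (a), let $v_a=\int_0^t\e^{-2as}\d s$. The statistic
$k^{-1/2}\sum_{i\le k}x^i$ is a centred Gaussian variable under both laws. Its
variance is $v_1$ under $\mu_t^{\otimes k}$ and
$v_1+\frac kN(v_{1-K_b}-v_1)$ under $\mu_t^{k,N}$. Testing with its cosine
gives
$$\|\mu_t^{k,N}-\mu_t^{\otimes k}\|_{var}\ge
\e^{-v_1/2}\Big(1-\exp\Big\{-\frac k{2N}(v_{1-K_b}-v_1)\Big\}\Big).$$
This proves (a), since $v_1\le\frac12$ and $v_{1-K_b}-v_1$ is positive and
increasing in $t$. For $K_b=1$, the right side tends to $\e^{-1/4}$ as
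$t\to\infty$, for every $k$ and $N$.

(2) Let $q=\alpha$ in case (b) and $q=p$ in case (c). In case (b), the scales
of $U^1$ and $\zeta^1$ stay in a compact subset of $(0,\infty)$ for $t\ge1$, so
all constants below are uniform in $t\ge1$. In both cases $\zeta^1$ is
symmetric, and
$$0\le\E\cos(u\zeta^1)\le\e^{-c|u|^q},\qquad
\E\Big|\sum_{j\le k}\zeta^j\Big|\le Ck^{1/q}.$$

Let $m(x)$ be the $\lceil k/2\rceil$-th smallest coordinate of $x\in\R^k$. The
law of $U^1$ is symmetric, with a density bounded below on $[-1,1]$.
Chebyshev's inequality for the binomial law therefore gives
$$\P\big(\sqrt k|m(U^{[k]})|>y\big)\le Cy^{-2},\qquad 0<y\le\sqrt k .$$
Hence the family $(\sqrt k\,m(U^{[k]}))_{k\ge1}$ is tight. So there is
$\varepsilon>0$ such that $F(x)=\cos(\varepsilon\sqrt k\,m(x))$ satisfies
$\mu_t^{\otimes k}(F)\ge\frac12$ for every $k$.

We have $m(X_t^{[k]})=m(U^{[k]})+\frac1N\sum_j\zeta^j$. The sum over $j>k$ is
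symmetric and independent of $U^{[k]}$. Discarding the terms with $j\le k$, we
obtain
$$\mu_t^{k,N}(F)\le\mu_t^{\otimes k}(F)\exp\Big\{-c(N-k)\Big(\frac{\sqrt k}N\Big)^q\Big\}
+\frac{Ck^{\frac12+\frac1q}}N .$$
If $N$ is large and $k\le N^{2-2/q}$, then $k\le N/2$ and
$k^{q/2}N^{1-q}\le1$. It follows that
$$\|\mu_t^{k,N}-\mu_t^{\otimes k}\|_{var}\ge\frac{k^{q/2}}{N^{q-1}}
\Big\{c-C\big(k^{\frac{1+q}{2q}}/N\big)^{2-q}\Big\}.$$
Since $\frac{1+q}{2q}<1$ and $q<2$, the expression in braces is at least $c/2$
for large $N$. For $k>N^{2-2/q}$, the claim follows from the case
$k=\lfloor N^{2-2/q}\rfloor$, because the total variation distance is
non-decreasing in $k$.
\end{proof}

\appendix
\section{Appendix}

The first lemma is the gradient estimate used in Section 2. Its short time part
is a Bismut type estimate, obtained by conditioning on the subordinator as in
\cite{Z,WW}. The decay in time comes from interpolation with \eqref{lip}.

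\begin{lem}\label{LA1}
In the setting of the proof of Theorem \ref{T1}, \eqref{lip} implies
\eqref{grad}.
\end{lem}

\begin{proof}
(1) Let $0<s-r\le1$ and $f\in C_b^1(\R^d)$. We first show that
\begin{equation}\label{bis}
|\nabla Q_{r,s}f|\le C(s-r)^{-1/\alpha}\big(Q_{r,s}|f|^{4/3}\big)^{3/4}.
\end{equation}
Take a partition $r=t_0<\dots<t_l=s$. Replace $W_{\tilde S}$ by the step
process that agrees with it at the times $t_j$, and let $Y^x$ be the
corresponding solution of the decoupled equation, with $Y^x_r=x$. Given
$\tilde S$, the steps $G_j$ are independent centred Gaussian vectors with
covariance $\delta_jI$, where $\delta_j=\tilde S_{t_j}-\tilde S_{t_{j-1}}$.
Write $\E'$ for expectation given $\tilde S$.

Fix a unit vector $e$, and let $\mathcal J_j=\nabla_eY^x_{t_j}$. This vector
depends only on $G_1,\dots,G_{j-1}$ and on $B$ up to time $t_j$. The one-sided
Lipschitz bound on the drift and the Lipschitz bound on $\sigma$ give
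$\E'|\mathcal J_j|^4\le C$. By the chain rule,
$\nabla_eY^x_s=(\partial_{G_j}Y^x_s)\mathcal J_j$ for each $j$. Gaussian
integration by parts therefore gives
$$\delta_j\nabla_e\E'f(Y^x_s)=\E'\big[f(Y^x_s)\,\mathcal J_j\cdot G_j\big].$$
Summing over $j$, we find
$$\nabla_e\E f(Y_s^x)=\E[f(Y^x_s)\Theta],\qquad
\Theta=\frac{\sum_j\mathcal J_j\cdot G_j}{\tilde S_s-\tilde S_r}.$$
The summands are martingale differences given $\tilde S$. By the Burkholder and
Minkowski inequalities, $\E'\Theta^4\le C(\tilde S_s-\tilde S_r)^{-2}$. No jump
of size at most $1$ has been erased, so condition (ii) gives
$$\E(\tilde S_s-\tilde S_r)^{-2}=\int_0^\infty u\,\E\e^{-u(\tilde S_s-\tilde S_r)}\d u
\le1+\e^{\Pi((1,\infty))}\int_0^\infty u\,\e^{-c_0(s-r)u^{\alpha/2}}\d u
\le C(s-r)^{-4/\alpha}.$$
H\"older's inequality now gives \eqref{bis} for the step noise.

As the mesh tends to zero, the step noise converges to $W_{\tilde S}$ in
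$L^2([r,s])$ almost surely, and the two agree at time $s$. The coefficients are
Lipschitz, so by Gronwall's lemma $Y^x_s$ converges in probability to the true
solution. The inequality, integrated along segments, passes to the limit. This
proves \eqref{bis}.

(2) For $s-r\le1$, \eqref{bis} and Jensen's inequality give \eqref{grad} with
$m=1$. Let $s-r>1$, and abbreviate $Q=Q_{r,s}$ and $\phi=\phi(s-r)$. Use
\eqref{bis} on $[s-1,s]$ together with \eqref{lip}, and then use it on
$[r,r+1]$ together with Jensen's inequality. This gives the two bounds
$$|\nabla Qf|\le C\phi\|f\|_\infty,\qquad|\nabla Qf|\le C(Q|f|^{4/3})^{3/4}.$$
For $a>0$, apply the first bound to $a\tanh(f/a)$ and the second to
$f-a\tanh(f/a)$. The latter function is at most $a^{-1/2}|f|^{3/2}$ in absolute
value, so
$$|\nabla Qf|\le C\phi a+Ca^{-1/2}(Qf^2)^{3/4}.$$
Optimizing in $a$ gives $|\nabla Qf|\le C\phi^{1/3}(Qf^2)^{1/2}$. So
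\eqref{grad} holds for $m=1$ and all $r<s$.

(3) Fix $x\in(\R^d)^m$. Let $V^1,\dots,V^m$ be independent, with laws
$Q_{r,s}(x^i,\cdot)$, and put
$$F_i(y)=\E[F(V)\,|\,V^i=y]-\E F(V).$$
Then $\nabla_iQ^{\otimes m}_{r,s}F(x)=\nabla Q_{r,s}F_i(x^i)$. The variables
$F_i(V^i)$ are the projections of $F(V)$ onto mutually orthogonal subspaces of
$L^2$. By the case $m=1$ and Bessel's inequality,
$$|\nabla Q^{\otimes m}_{r,s}F(x)|^2\le\Phi(s-r)^2\sum_{i=1}^m\E F_i(V^i)^2
\le\Phi(s-r)^2\,\E F(V)^2 .\qedhere$$
\end{proof}

The second lemma bounds a martingale field uniformly in space by second moments
only. It combines dyadic chaining with the $2$-smoothness of $\ell^q$, for
which see \cite{P}. For $g:\R^d\to\R$, put
$$\|g\|_{\scr H}=\sup_x|g(x)|+\sup_{0<|x-x'|\le\sqrt d}\frac{|g(x)-g(x')|}{|x-x'|^{1/4}}.$$

\begin{lem}\label{LA2}
Let $w^l$ be finitely many independent real Brownian motions, and let
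$\tilde N^j$ be finitely many independent compensated Poisson measures with
intensities $n_u(\d z)\d u$. Suppose that
$$\xi(x)=\sum_j\xi^j(x)+\sum_l\int_0^rg^l_u(x)\,\d w^l_u
+\sum_j\int_0^r\!\!\int k^j_u(x,z)\tilde N^j(\d u,\d z)$$
is continuous in $x$. Here the $\xi^j$ are independent centred fields known at
time $0$, and the integrands are predictable. Then, with $C$ depending only on
$d$,
\begin{align*}
\E\sup_x\<x\>^{-1/2}|\xi(x)|^2\le{}&C\sum_j\E\|\xi^j\|^2_{\scr H}
+C\sum_l\E\int_0^r\|g_u^l\|_{\scr H}^2\,\d u\\
&+C\sum_j\E\int_0^r\!\!\int\|k^j_u(\cdot,z)\|^2_{\scr H}\,n_u(\d z)\,\d u .
\end{align*}
\end{lem}

\begin{proof}
Let $\pi_i$ round each coordinate down to $2^{-i}\mathbb Z$. Define a linear map
$\mathcal T$, with components indexed by $i\ge0$ and $z\in2^{-i}\mathbb Z^d$, by
$$(\mathcal Tg)_{0,z}=\<z\>^{-1/4}g(z),\qquad
(\mathcal Tg)_{i,z}=2^{i/8}\<z\>^{-1/4}\{g(z)-g(\pi_{i-1}z)\},\quad i\ge1 .$$
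Let $q=16d$. For continuous $g$, telescoping along the points $\pi_ix$ gives
$$\sup_x\<x\>^{-1/4}|g(x)|\le C\|\mathcal Tg\|_{\ell^\infty}\le C\|\mathcal Tg\|_{\ell^q}.$$
Since $\sum_{z\in2^{-i}\mathbb Z^d}\<z\>^{-4d}\le C2^{id}$, we also have
$$\|\mathcal Tg\|^q_{\ell^q}\le C\|g\|_{\scr H}^q\sum_{i\ge0}2^{-2id}2^{id}
\le C\|g\|^q_{\scr H}.$$

Restrict $\mathcal T$ to finitely many indices. The function
$\|\cdot\|_{\ell^q}^2$ is $C^1$, and away from the origin its second derivative
in a direction $h$ is at most $2(q-1)\|h\|^2_{\ell^q}$. Apply Taylor's formula
to the partial sums of the $\mathcal T\xi^j$, and It\^o's formula, after
mollification, to the stochastic integrals. This bounds
$\E\|\mathcal T\xi\|^2_{\ell^q}$ by the right side of the asserted inequality,
uniformly in the finite set of indices. Monotone convergence finishes the
proof.
\end{proof}

The last lemma removes the smoothness assumption. Yosida approximation is used
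for the same purpose in \cite{WW,HYY}. We also check that it almost preserves
dissipativity at large distances.

\begin{lem}\label{LA3}
Assume {\bf(A)} or {\bf(B)}, and let $\delta>0$ be small. There are
coefficients $b^{(0)}_i,b^{(1)}_i,\sigma_i\in\scr S$, converging locally
uniformly to $b^{(0)},b^{(1)},\sigma$, which satisfy the same assumption with
$R$ and $K_2$ replaced by
$$\frac R{1-\delta}\qquad\text{and}\qquad(1-\delta)^2(K_1+K_2)-K_1 .$$
Uniform bounds and moduli of continuity of $b^{(1)}$ and $\sigma$ are
preserved. The corresponding laws $\mu_t^{k,N}$ and $\mu_t$ converge weakly to
the original ones.
\end{lem}

\begin{proof}
(1) Obtain $b_i^{(1)}$ and $\sigma_i$ by mollification, so that they converge
uniformly. The map $\tilde b(x)=b^{(0)}(x)-K_1x$ is continuous and dissipative.
Its Yosida approximations
$\tilde b_i=\tilde b\circ(\mathrm{id}-\tilde b/i)^{-1}$ are Lipschitz and
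converge to $\tilde b$ locally uniformly.

Let $u,u'$ be the images of $x,x'$ under $(\mathrm{id}-\tilde b/i)^{-1}$. Put
$r=|x-x'|$ and $D=\tilde b(u)-\tilde b(u')=\tilde b_i(x)-\tilde b_i(x')$. Then
$x-x'=u-u'-D/i$, and so
$$(x-x')\cdot D\le-\big(K_1-\kappa(|u-u'|)\big)|u-u'|^2-|D|^2/i .$$
Either $|u-u'|\ge(1-\delta)r$, or $|D|\ge i\delta r$. The function $\kappa$ is
non-increasing, with values in $[-K_2,K_1]$. If $i\delta^2\ge K_1+K_2$, both
cases therefore give
$$(x-x')\cdot D\le-(1-\delta)^2\big(K_1-\kappa((1-\delta)r)\big)r^2 .$$
This is \eqref{b0} for $\tilde b_i(x)+K_1x$, with the stated parameters. The
inequality is preserved by mollification, which yields $b_i^{(0)}$.

(2) Let $X$ and $X^{(i)}$ solve \eqref{mv} with the original and the
approximating coefficients, with the same noise and initial value. Fix $T$ and
$M$, and let $\tau=\inf\{t:|X_t|\ge M\}$. Let $\delta_i\downarrow0$ bound the
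uniform errors of $b_i^{(1)}$ and $\sigma_i$. The difference $X^{(i)}-X$ has no
jumps. It\^o's formula for $(\delta_i^2+|X^{(i)}-X|^2)^{1/2}$ gives, for
$t\le T$,
$$\E|X^{(i)}_{t\wedge\tau}-X_{t\wedge\tau}|\le C\int_0^t\E|X^{(i)}_s-X_s|\,\d s
+o(1),\qquad i\to\infty,$$
with $C$ independent of $i$ and $M$. The computation leading to \eqref{lya},
with $q=1$ and started at time $\tau$, gives
$\E[\<X_t^{(i)}\>;\tau\le t]\le C\E[\<X^{(i)}_\tau\>;\tau\le t]$. Hence
$$\E|X_t^{(i)}-X_t|\le C\E|X^{(i)}_{t\wedge\tau}-X_{t\wedge\tau}|
+C\E\Big[\sup_{s\le T}\<X_s\>;\tau\le T\Big].$$
The supremum is integrable, by It\^o's formula for $\<X\>$ and Davis'
inequality. Apply Gronwall's lemma, let $i\to\infty$, and then let
$M\to\infty$. This shows that $\E|X^{(i)}_t-X_t|\to0$. For \eqref{ps}, sum the
same estimates over the particles, and stop when the first of them leaves the
ball of radius $M$.
\end{proof}

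\end{document}
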